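\documentclass[preprint,aps]{revtex4}

\begin{document}

\title{Spin Effects and the Measured Orbital Decay of Binary Pulsars}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The most promising way to detect the effect of spin on the orbit of the double pulsar PSR J0737-3039A/B, and to measure the moment of inertia of pulsar A, compares the periastron advance with the orbital decay. We show that the decay returned by a timing fit includes the acceleration of the periastron, with weight $(1-e^2)^{1/2}$. This adds two terms that are absent from the existing analyses, and we obtain both in closed form. The first comes from the growth of the periastron advance as the orbit shrinks. Omitting it raises the inferred moment of inertia by $0.23\times10^{45}\,{\rm g\,cm^2}$, or about 18\%, which exceeds the 11\% error forecast for 2030. The second comes from the precession of the orbital plane. It is proportional to the resulting rate of change of the mass function, with a coefficient independent of the size and direction of the spin, and so provides a new test of this precession. In the double pulsar it can shift the moment of inertia by up to 5\%, a hundred times more than the tilting of the plane does through the periastron advance.
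\end{abstract}

\pacs{04.25.Nx, 04.80.Cc, 97.60.Gb}

\maketitle

Soon after the discovery of the double pulsar \cite{discovery}, O'Connell \cite{oconnell} proposed using it to observe the action of a spin on an orbit. The orbital angular momentum $\vec L$ precesses about the spin $S\vec s$ of the body $m_1$ according to \cite{barker}
\begin{equation}
\frac{d\vec L}{dt}=A^*\,\vec s\times\vec L,\qquad
A^*=\frac{GS\,(4+3m_2/m_1)}{2c^2a^3\eta^3},
\label{bo}
\end{equation}
where $\vec s$ is a unit vector, $a$ is the semi-major axis, $e$ is the eccentricity and $\eta=(1-e^2)^{1/2}$. The resulting change in the mass function would reveal the precession and give the moment of inertia $I=I_{45}\times10^{45}\,{\rm g\,cm^2}$ of pulsar A. With current parameters \cite{kramer}, $A^*=0.678''I_{45}/{\rm yr}$. The value $4.06''/{\rm yr}$ of Ref.~\cite{oconnell} corresponds to $I_{45}=6.0$, whereas $I_{45}\approx1.3$ is now expected.

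The change in the mass function has turned out to be too small to observe. The orbit is almost edge-on \cite{lattimer}, and the angle $\theta$ between the spin of A and $\vec L$ is below $3.2^\circ$ \cite{ferdman}. Attention has therefore moved to the term $-2A^*\cos\theta$ in the periastron advance \cite{ds}. To isolate it, one determines the masses from the Shapiro delay and from the derivative $\dot P_b$ of the orbital period \cite{kw}. Hu {\it et al.} \cite{hu} gave the budget for $\dot P_b$ that is now in use. It consists of radiation damping through 3.5 post-Newtonian (3.5PN) order \cite{bs}, spin-down mass loss and kinematic terms. They forecast an 11\% measurement of $I$ by 2030, and the same method gives the present timing limit, $I_{45}<3.0$ at 90\% confidence \cite{kramer}. For tilted spins, the precession of the plane is sought in time derivatives of the projected semi-major axis $x$ and of the longitude of periastron $\omega$ \cite{wk,vk,fonseca}.

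Here we show that this budget is incomplete. Let $M=m_1+m_2$, $\nu=m_1m_2/M^2$, $n=2\pi/P_b$ and $\beta=(GMn)^{1/3}/c$, and let $\dot P_b$ denote the sum of the known terms. Under conditions given below, a timing fit returns
\begin{equation}
\dot P_b^{\rm fit}=\dot P_b+\dot P_b^{k}+\dot P_b^{L},
\label{main}
\end{equation}
where
\begin{equation}
\dot P_b^{k}=-\frac{384\pi}{5}\,\nu\beta^7\,\frac{1+\frac78e^2}{(1-e^2)^3}
\label{pk}
\end{equation}
and
\begin{equation}
\dot P_b^{L}=\eta\,P_b\,\frac{\Omega}{n}\,\frac{\dot x_L}{x}.
\label{pl}
\end{equation}
In the last formula, $\Omega$ is the frequency at which $\vec L$ precesses about the total angular momentum $\vec J$, and $\dot x_L$ is the part of $\dot x$ due to this precession.

Several ingredients are known. The distinction between sidereal and anomalistic periods is familiar in the timing of nearly circular orbits \cite{ell1}. The drift of the periastron advance is part of gravitational-wave phasing \cite{dgi}. Equation~(\ref{ident}) below is implicit in Refs.~\cite{wk,fonseca}. Gong \cite{gong} suggested that a varying precession frequency can mimic a period derivative; here $\Omega$ is constant and the result is different. What is new is the weight with which the periastron acceleration enters $\dot P_b^{\rm fit}$, the formulae (\ref{pk}) and (\ref{pl}), and their consequences for the measurement of $I$.

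We first determine what a fit measures. In the Damour-Deruelle model \cite{dd}, the main orbital delay is $\Delta=x\rho$, with
\begin{equation}
\rho=X\sin\omega+Y\cos\omega,\qquad X=\cos u-e,\qquad Y=\eta\sin u,
\end{equation}
\begin{equation}
u-e\sin u=\ell=\ell_0+nt+{\textstyle\frac12}\dot nt^2,\qquad \omega=\omega_0+kv .
\label{model}
\end{equation}
Here $v$ is the accumulated true anomaly, $k$ is a constant, and the reported period derivative is $-2\pi\dot n/n^2$. Suppose that the true $\omega$ exceeds the form (\ref{model}) by a small, slowly varying amount $q(t)$. The data then contain the unmodelled signal $q\,\partial_\omega\Delta$.

The fit can respond with $\delta\ell\,\partial_\ell\Delta+\delta\omega\,\partial_\omega\Delta$, where $\delta\ell$ is any quadratic and $\delta\omega$ any linear function of time. This neglects only relative corrections of order $k\sim10^{-5}$ and $1/nT$, where $T$ is the span of the data. The fit may also adjust $x$, $e$, the Shapiro parameters and the amplitude $\gamma$ of the Einstein delay $\gamma\sin u$. We assume for now that $\dot x$ and $\dot e$ are either fitted or set to their predicted values.

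Let primes denote $\partial_\ell$ and brackets the average over $\ell$. The law of areas, $XY'-YX'=\eta$, gives $\langle XY'\rangle=-\langle YX'\rangle=\eta/2$. Integration with $d\ell=(1-e\cos u)\,du$ gives $\langle X'^2\rangle=1/(1+\eta)$ and $\langle Y'^2\rangle=\eta/(1+\eta)$, while $X$ and $Y$ have variances $\frac12-\frac14e^2$ and $\frac12\eta^2$. The averages of $XX'$, $YY'$, $XY$ and $X'Y'$ vanish by parity. Define $W$ as $\partial_\omega\rho-\eta\,\partial_\ell\rho$ with its orbital mean removed, since a slowly varying delay is absorbed by the model of spin noise. With $b=e/(1+\eta)$ we find
\begin{eqnarray}
\langle(\partial_\ell\rho)^2\rangle&=&{\textstyle\frac12}\,(1-b^2\cos2\omega),\qquad
\langle\partial_\ell\rho\,\partial_\omega\rho\rangle={\textstyle\frac12}\,\eta,\nonumber\\
\langle W^2\rangle&=&{\textstyle\frac18}e^2+\left({\textstyle\frac18}e^2-{\textstyle\frac12}\eta^2b^2\right)\cos2\omega .
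\label{avg}
\end{eqnarray}

Consider white noise and even coverage of the orbital phase, with an arbitrary weight $d\mu(t)$ for the epochs. Take first the limit in which terms oscillating with $\omega$ average out. The other parameters then decouple from $\delta\ell$ and $\delta\omega$. Indeed, the reflection $(\ell,\omega)\to(-\ell,\pi-\omega)$ preserves $\Delta$ and the Shapiro delay but reverses $\partial_\ell\Delta$ and $\partial_\omega\Delta$, and these two derivatives have zero mean in $\omega$ whereas $\sin u$ is independent of $\omega$. By Eq.~(\ref{avg}), $W$ is also orthogonal to $\partial_\ell\rho$ in this limit, so the fit minimizes
\begin{equation}
\int d\mu(t)\left\{\left[\delta\ell+\eta\,(\delta\omega-q)\right]^2+{\textstyle\frac14}e^2(\delta\omega-q)^2\right\}.
\label{chi}
\end{equation}
Retaining the orbital mean would change only the coefficient of the second term. Since $\delta\ell+\eta\,\delta\omega$ is an arbitrary quadratic, the two terms are minimized separately. Thus $\delta\ell+\eta\,\delta\omega$ equals $\eta\bar q$, where $\bar q$ is the least-squares parabola through $q$. As $\delta\omega$ is linear,
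\begin{equation}
\delta\dot n=\eta\,\ddot{\bar q},\qquad
\delta\dot P_b=-\frac{2\pi}{n^2}\,\eta\,\ddot{\bar q}.
\label{leak}
\end{equation}
This holds for every eccentricity. In other words, timing measures the acceleration of $\ell+\eta\omega$, whereas the theoretical formula \cite{bs} describes that of $\ell$.

For a quadratic $q=\frac12\alpha t^2$, the error in Eq.~(\ref{leak}) can be bounded for any span, sampling and noise covariance. Write $\delta\dot n=w\alpha$. For any quadratic $p(t)$ with leading coefficient one,
\begin{equation}
t^2\partial_\omega\Delta=\eta\,p\,\partial_\ell\Delta+(t^2-p)\,\partial_\omega\Delta+x\,p\,W ,
\end{equation}
apart from the orbital mean, which is to be kept in $W$ if the noise model does not absorb it. The first term lies within the model and contributes exactly $\eta$ to $w$. The second also lies within the model and contributes nothing. By the Cauchy-Schwarz inequality, a signal $h$ shifts the fitted $\dot n$ by at most $\sigma\|h\|$, where $\sigma$ is the standard error of $\dot n$ and $\|h\|^2$ is the $\chi^2$ of $h$. Hence
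\begin{equation}
|w-\eta|\le{\textstyle\frac12}\,\sigma\,\|x\,p\,W\| .
\label{bound}
\end{equation}
Choose $p$ to minimize $\|p\,\partial_\ell\Delta\|$. Then $\sigma_0=2/\|p\,\partial_\ell\Delta\|$ is the error that $\dot n$ would have if only $\ell_0$, $n$ and $\dot n$ were fitted. For the double pulsar, with white noise and even phase coverage, Eqs.~(\ref{avg}) and (\ref{bound}) give
\begin{equation}
|w-\eta|\le0.044\,\sigma/\sigma_0
\end{equation}
for any span and any weighting of the epochs. The remainder $W$ is smaller than $\partial_\ell\rho$ by about $e/2$, so the fit absorbs nearly all of the signal and the residuals give little warning of the bias.

We now identify two sources of $q$. The first is present even without spin. The true secular rate of the periastron is $k(t)\,n(t)$ \cite{dgi}, and Eq.~(\ref{model}) allows for the change in $n$ but not for that in $k$. Thus $\ddot q=\dot kn$. To leading order $k=3\beta^2/\eta^2=3(Gm_1m_2/cL)^2$, and the loss of angular momentum to radiation \cite{peters} gives
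\begin{equation}
\frac{\dot k}{k}=-2\,\frac{\dot L}{L}=\frac{64}{5}\,\nu n\beta^5\,\frac{1+\frac78e^2}{\eta^5}.
\label{kdot}
\end{equation}
Substitution in Eq.~(\ref{leak}) yields Eq.~(\ref{pk}), which is of the same order as the 3.5PN damping. A varying Doppler factor produces no such term, because it only reparametrizes time and leaves the relation between $\omega$ and $v$ intact.

There is an independent check that uses no least squares. For $e\to0$ the delay depends only on $\ell+\omega$. The true frequency $n_\phi=(1+3\beta^2)\,n$ of this angle obeys \cite{bdiww}
\begin{equation}
\dot n_\phi=\frac{96}{5}\,\nu n_\phi^2\beta_\phi^5\left[1-\left(\frac{743}{336}+\frac{11}{4}\nu\right)\beta_\phi^2\right],
\end{equation}
with $\beta_\phi=(GMn_\phi)^{1/3}/c=\beta(1+\beta^2)$. The model matches this only if $\dot n^{\rm fit}=\dot n_\phi/(1+3\beta^2)$, that is,
\begin{equation}
\dot P_b^{\rm fit}=-\frac{192\pi}{5}\,\nu\beta^5\left[1+\left(\frac{1945}{336}-\frac{11}{4}\nu\right)\beta^2\right].
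\end{equation}
The formula now in use has $1273/336$ in place of $1945/336$ \cite{bs,hu}. The difference is exactly 2, as Eq.~(\ref{pk}) requires.

The second source of $q$ is the precession (\ref{bo}). Since $\vec J=\vec L+S\vec s$, Eq.~(\ref{bo}) describes a uniform rotation of $\vec L$ about $\vec J$ at the frequency $\Omega=A^*J/S$. For $S\ll L$,
\begin{equation}
\Omega=\frac{n\beta^2}{\eta^2}\,\frac{m_2(4m_1+3m_2)}{2M^2},
\label{Omega}
\end{equation}
which does not depend on the spin. Let $\hat L=\vec L/L$, let $\hat e_1$ point to the ascending node, and put $\hat e_2=\hat L\times\hat e_1$. For inclination $i$, the line of sight is $\hat K=\sin i\,\hat e_2+\cos i\,\hat L$. Write $d\hat L/dt=\vec D=D_1\hat e_1+D_2\hat e_2$, so that $|\vec D|=A^*\sin\theta$.

The unit vector $\hat P$ toward periastron and $\hat Q=\hat L\times\hat P$ move according to
\begin{equation}
\frac{d\hat P}{dt}=\dot\omega_*\hat Q-(\hat P\cdot\vec D)\hat L,\qquad
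\frac{d\hat Q}{dt}=-\dot\omega_*\hat P-(\hat Q\cdot\vec D)\hat L .
\end{equation}
The rate $\dot\omega_*$ of rotation about $\hat L$ depends on the spin direction only through the fixed angle $\theta$ \cite{barker}, so the precession leaves it constant. Differentiating $\hat K\cdot\hat P=\sin i\sin\omega$ and $\hat K\cdot\hat Q=\sin i\cos\omega$, and using $x\propto\sin i$, we obtain
\begin{equation}
\dot x_L/x=-D_2\cot i,\qquad \dot\omega=\dot\omega_*-D_1\cot i .
\end{equation}
To first order in $S/L$ the axes are fixed and $\vec D$ rotates in the orbital plane, so $\dot D_1=-\Omega D_2$. Therefore
\begin{equation}
\ddot q=-\Omega\,\dot x_L/x ,
\label{ident}
\end{equation}
and Eq.~(\ref{leak}) gives Eq.~(\ref{pl}) for $\Omega T\ll1$. At this order the contributions of two spins add, each with its own $\Omega$.

The restriction on $T$ is easily removed. Integration gives $\delta x/x=C\cos(\Omega t+\varphi)$ and $q=-C\sin(\Omega t+\varphi)$, with $C=(S/L)\sin\theta\,|\cot i|$ and a constant phase $\varphi$. For epochs spread uniformly over $|t|\le T/2$, expand both in Legendre polynomials of $2t/T$. With $y=\Omega T/2$ and spherical Bessel functions $j_l$, the fitted slope and curvature are
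\begin{equation}
\frac{\dot x_L^{\rm fit}}{x}=-C\Omega\sin\varphi\,\frac{3j_1(y)}{y},\qquad
\ddot{\bar q}=C\Omega^2\sin\varphi\,\frac{15j_2(y)}{y^2}.
\end{equation}
Equation~(\ref{pl}) thus relates the fitted quantities if it is multiplied by $5j_2(y)/[yj_1(y)]=1+y^2/35+\cdots$, a factor that is again independent of $C$ and $\varphi$. This result holds in the limit leading to Eq.~(\ref{chi}). It also holds for any span as $e\to0$, provided $\gamma$ and the relativistic deformation of the orbit are fixed by the masses, since Eq.~(\ref{chi}) then reduces to its first term without any averaging over $\omega$.

We turn to the double pulsar, for which \cite{kramer} $P_b=8834.53\,$s, $e=0.087777$, $m_1=1.33819M_\odot$, $m_2=1.24887M_\odot$ and $|\cot i|=0.0113$. Then $\beta^2=4.3468\times10^{-6}$ and
\begin{equation}
\dot P_b^k=-1.063\times10^{-17}.
\label{pknum}
\end{equation}
This is 61\% of the 3.5PN term already included in Refs.~\cite{hu,kramer}. For the second term we have $\Omega/n=3.719\times10^{-6}$ and $A^*=1.042\times10^{-13}I_{45}\,{\rm s}^{-1}$. The curvature of a least-squares parabola is a weighted mean of second divided differences, so it cannot exceed $\max|\ddot q|$. With $\theta<3.2^\circ$,
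\begin{equation}
|\dot P_b^L|\le\eta P_b\frac{\Omega}{n}A^*\sin\theta\,|\cot i|\le2.2\times10^{-18}I_{45}.
\label{plnum}
\end{equation}

To convert these into shifts of $I$, hold the observed $\dot\omega$ and $\sin i$ fixed. The leading term of $\dot\omega$ is proportional to $M^{2/3}$, so the spin term $-2A^*$ raises the inferred total mass by $\delta M/M=3A^*/\dot\omega=3.343\times10^{-5}I_{45}$. The mass function keeps $m_2^3/M^2$ fixed. The radiative decay, $-1.2478\times10^{-12}$, is proportional to $m_1m_2M^{-1/3}$ and therefore changes by the fraction $(1+M/3m_1)\,\delta M/M$, or by $-6.86\times10^{-17}I_{45}$. The spin-down luminosity $\dot E=5.94\times10^{33}I_{45}\,{\rm erg\,s^{-1}}$ adds $2P_b\dot E/Mc^2=2.27\times10^{-17}I_{45}$ \cite{hu}. The net dependence of the predicted decay on $I$ is thus $-4.59\times10^{-17}I_{45}$. If $I_{45}^{\rm std}$ is the value inferred with the existing budget, the true value is
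\begin{equation}
I_{45}=I_{45}^{\rm std}-0.232+\frac{\dot P_b^L}{4.59\times10^{-17}} .
\label{final}
\end{equation}

For $I_{45}=1.3$, the existing method therefore overestimates the moment of inertia by 18\%, and more data do not reduce this bias. It exceeds the 11\% error forecast in Ref.~\cite{hu}. That paper also forecasts, if $I$ is known independently, a 7\% test of the spin term or a $3\sigma$ detection of the 3.5PN damping. Equation~(\ref{pknum}) would bias these by 12\% and 61\% respectively.

The last term of Eq.~(\ref{final}) is at most 4.7\% of $I_{45}$. By comparison, the term $D_1\cot i$ in $\dot\omega$ changes the inferred $I$ by at most 0.05\%. The precession of the plane thus affects the experiment about a hundred times more strongly through the decay than through the periastron advance. In general its fractional effect for these masses and this period reaches $74\sin\theta\,|\cot i|$. A system like the double pulsar, but with $i=60^\circ$ and a tilt of only $1^\circ$, could give a moment of inertia in error by 75\%.

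Equation~(\ref{final}) assumes that the radiative drift of $x$ is allowed for. If instead $\dot x$ is held at zero while $\gamma$ is free, part of that drift passes through $\gamma$ into $\dot P_b^{\rm fit}$. We can evaluate this for small $e$ and uniformly spread epochs. Write the perturbation of the delay as $x[\xi_1\sin(\ell+\omega)+\xi_2\cos(\ell+\omega)]$. The omitted signal is $\xi_1=-(\dot k/k)\,t$, because $x\propto a\propto1/k$. The fit has available a constant $\xi_1$, a quadratic $\xi_2$, and the Einstein term $(\xi_1,\xi_2)=(\delta\gamma/x)(\cos\omega,-\sin\omega)$.

Let $\omega_c$ be the value of $\omega$ at mid-span, and evaluate the $j_l$ at $z=\dot\omega T/2$. After the polynomials are projected out, the vector $(\cos\omega,-\sin\omega)$ has mean square
\begin{equation}
N=1-j_0^2-3j_1^2\cos^2\omega_c-5j_2^2\sin^2\omega_c .
\end{equation}
Projecting the signal on this vector gives $\delta\gamma/x=(\dot k/k)\,Tj_1\sin\omega_c/(2N)$. The second Legendre coefficient of $-\sin\omega$ is $5j_2\sin\omega_c$, and $\dot n$ must compensate for it. The net result is that $\dot P_b^k$ is multiplied by
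\begin{equation}
1-\frac{15\,j_1j_2\sin^2\omega_c}{zN}.
\label{factor}
\end{equation}
This factor tends to one for long spans and to zero for very short ones. It equals 0.7 for the span 2003--2019. It does not arise if $\gamma$ is tied to the masses.

We can now correct the published limit. Reference~\cite{kramer} finds a radiative decay of $-1.247782(79)\times10^{-12}$, against a prediction of $-1.247827\times10^{-12}$ for $I_{45}\approx1.28$. In the linear approximation above this means $I_{45}^{\rm std}=0.30\pm1.72$. With a flat prior on $I>0$, it reproduces their 90\% limit of 3.0. That paper lists fitted values of $\dot x$ and $\dot e$, so we apply Eq.~(\ref{final}). Averaging over the unknown phase $\varphi$ gives
\begin{equation}
I<2.9\times10^{45}\,{\rm g\,cm^2}\qquad(90\%),
\end{equation}
and the same rounded limit follows if the factor (\ref{factor}) is used. This is a correction to published parameters; we have not refitted arrival times. The change is small at present because the error of $\dot P_b$ is still seven times the term (\ref{pknum}).

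In future fits, all dependence on sampling and weights can be avoided by writing
\begin{eqnarray}
\omega&=&\omega_0+kv+{\textstyle\frac12}\dot k\,n\,t^2-C\sin(\Omega t+\varphi),\nonumber\\
x&=&x_0\left[1+(\dot a/a)\,t+C\cos(\Omega t+\varphi)\right],\qquad e=e_0+\dot e\,t .
\end{eqnarray}
Here $\dot k$ is given by Eq.~(\ref{kdot}), and $\dot a$ and $\dot e$ by radiation damping \cite{peters}, so these terms need no new parameter. The periodic terms are those of Ref.~\cite{fonseca}. The other corrections that we have examined each affect $I$ by less than 1\%. The precession of the plane due to pulsar B contributes at most 0.8\% for equal moments of inertia. Aberration \cite{dt} alters $\dot P_b^L$ by a fraction of about $(P/P_b)(L/S)=0.05$, where $P$ is the spin period of A. The radiative tail, of relative size $4\pi\beta^3$ in the decay, contributes about 0.3\%.

Finally, Eq.~(\ref{pl}) is itself a test of the kind sought in Ref.~\cite{oconnell}. Since the mass function is proportional to $x^3$, the equation ties its precessional change to an anomaly in the orbital decay. For compact bodies, the coefficient is fixed by the masses and the orbit through Eq.~(\ref{Omega}). No moment of inertia, spin direction or inclination is needed. When the other terms in $\dot P_b$ are known, Eq.~(\ref{chi}) shows that this route determines the periastron acceleration $2\eta/e$ times more precisely than fitting it as a separate parameter, and it remains available for circular orbits.

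As an illustration, PSR J1906+0746 has $P_b=14342\,$s, $x=1.420\,$s and a tentative $\dot x=-1.8(6)\times10^{-13}$, which may be due to the spin of its companion \cite{vleeschower}. Equation~(\ref{Omega}) for the companion gives $\Omega/n=3.0\times10^{-6}$, and hence $\dot P_b^L\approx-5\times10^{-15}$. This is 1\% of the observed decay and more than twice its quoted error of $2\times10^{-15}$. It is an estimate of size and not a detection, since $\dot x$ and $\gamma$ are still strongly correlated in that system. The derivation of Eq.~(\ref{pl}) uses only a uniform precession about $\vec J$ at fixed $\theta$. It therefore also holds when the quadrupole moment of a white dwarf contributes to $\Omega$, and in any theory of gravity with such a precession, where it provides a measurement of $\Omega$.

\end{document}
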